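\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{assumption}[definition]{Assumption}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{problem*}{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}

\title[Integrability of cotangent vector fields]{A short proof of the integrability theorem for cotangent vector fields with integer circuitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In Quantum Hydro-Dynamics one needs to know when a density $\rho$ and a velocity $v$ come from a wave function $\psi=\sqrt{\rho}\,w$, $|w|=1$. This amounts to solving
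\[
Dw=iwv,
\]
an equation which makes sense for cotangent vector fields on a metric measure space. Bianchini proved that on $MCP(K,N)$ spaces which are non-branching, or whose measure is $\mathcal H^N$, it can be solved whenever $\sqrt\rho\in W^{1,2}$, $\sqrt\rho\,|v|\in L^2$ and the integral of $v$ along almost every closed curve lies in $2\pi\Z$. Moreover $\psi\in W^{1,2}$, and $w$ is unique up to countably many constants.

We give a short proof of this theorem. Integrating $v$ along test plans whose endpoints have an absolutely continuous joint law produces a kernel $k(x,y)$. Almost every section $k(x,\cdot)$ solves the equation, and $w$ is the sum of countably many sections with disjoint supports.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{S:intro}

A finite energy state of a quantum fluid in $\R^d$ consists of a density $\rho$ and a velocity $v$ with $\sqrt\rho\in H^1$ and $\sqrt\rho\,v\in L^2$. Every wave function $\psi\in H^1(\R^d,\C)$ produces such a state through
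\[
\rho=|\psi|^2,\qquad \rho v=\Im(\bar\psi\nabla\psi),
\]
and we are concerned with the way back. Writing $\psi=\sqrt\rho\,w$ with $w$ in the unit circle $\mathbb S^1\subset\C$, one has to solve
\begin{equation}
\label{E:main}
Dw=iwv.
\end{equation}

There is a global obstruction. The planar field $\alpha x^\perp/|x|^2$ is curl free outside the origin, but a solution of \eqref{E:main} gains the factor $e^{2\pi i\alpha}$ after one turn, so $\alpha$ must be an integer. Antonelli, Marcati and Zheng recovered the wave function in one dimension in \cite{AMZ1}. In \cite{AMZ2} they treated radial states, and planar states with continuous density whose vacuum consists of isolated quantized vortices. For a general state $v$ need not be locally integrable, and its curl is not defined. Bianchini \cite{Bia} expressed the quantization by means of test plans, i.e.\ measures on curves which do not concentrate mass. This leads to the following question, whose terms are defined in Section \ref{S:setting}.

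\begin{problem*}
A cotangent vector field $v$ on a metric measure space $(X,d,\mu)$ has \emph{integer circuitation} if, for each test plan on closed curves, its integral along almost every curve belongs to $2\pi\Z$. Does \eqref{E:main} then have a solution with values in $\mathbb S^1$? If $\mu$ is proportional to $f^2m$, with $f$ a Sobolev function for an ambient measure $m$, is $fw$ a Sobolev function too?
\end{problem*}

Some hypothesis on the space is needed \cite[Example 6.3]{Bia}. The main result of that paper is the following; our purpose is to give a simpler proof of it.

\begin{theorem}[{\cite[Theorem 1.1]{Bia}}]
\label{T:main}
Let $(X,d,m)$ satisfy $MCP(K,N)$, and suppose that $X$ is non-branching or that $m=\mathcal H^N$. Let $f\in W^{1,2}(X,\R)$ be nonzero, let $\mu=f^2m/\|f\|_2^2$, and let $v\in L^2(T^*X)$ be a cotangent vector field on $(X,d,\mu)$ with integer circuitation. Then there is $w\in L^\infty(X,\mathbb S^1)$ with
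\[
Dw=iwv\qquad\text{and}\qquad fw\in W^{1,2}(X,\C).
\]
Furthermore, $\{|f|>0\}$ splits into at most countably many sets $\Omega_j$ of positive $m$-measure with the following property: a function $w'\in L^\infty(X,\mathbb S^1)$ solves $Dw'=iw'v$ if and only if $w'/w$ is $m$-a.e.\ constant on each $\Omega_j$.
\end{theorem}

In \cite{Bia} the circuitation hypothesis is stated in the problem preceding the theorem. It cannot be dropped (Remark \ref{R:necessary}).

\smallskip

Let us compare the two proofs. In \cite{Bia} the function $w$ is obtained by integrating $v$ along finite chains of individual curves. For this to be consistent, one has to discard a null set of curves so that \emph{every} loop made of pieces of the remaining ones has integer circuitation; this rests on Kellerer's multi-marginal duality \cite{Kel}. The partition into chain components depends on the discarded set and on the plan, so a maximization and then a minimization over measure algebras are performed. Base points come from a Borel section of the resulting equivalence relation. This requires a strongly consistent disintegration, which is verified by estimates at Lebesgue points of $f$ and $|Df|$.

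None of these steps appears here. We never join more than two curves, we join them only at their endpoints, and we need the outcome only almost everywhere. No result of \cite{Bia} is used. In particular we neither use nor reprove the conditional statement \cite[Theorem 6.6]{Bia}, which allows uncountably many components.

\smallskip

Several ingredients are borrowed. From \cite{Bia} we take the framework, the averaging of a plan in time (Proposition 3.9 there), the use of couplings of plans to form loops, and the cutting of curves away from $\{f=0\}$. The closest precedent of our argument is the planar case in \cite[Section 4]{Bia}, where local solutions are built from base points chosen by Fubini's theorem and are then matched with each other. Freezing one variable is also the classical way to show that a measurable cocycle on a product is a coboundary, and Lemma \ref{L:maximal} is the exhaustion argument of Halmos and Savage \cite{HS}. Lemma \ref{L:geodesic} is essentially known. Its non-branching case follows von Renesse \cite{vR} and Lott and Villani \cite[Theorem 3.1]{LV}, and goes back to the segment inequality of Cheeger and Colding \cite{CC}. Its other case is a variant of \cite[Example 7.2]{Bia}. What we add is the global kernel of Section \ref{S:construction}, together with the observation that a purely qualitative property of $\mu$ suffices to use it.

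\subsection{Sketch of the proof and plan of the paper}

Let $h(\gamma)$ be the exponential of $i$ times the integral of $v$ along $\gamma$. Sections \ref{S:notation} and \ref{S:setting} contain the definitions, and show that \eqref{E:main} is equivalent to
\[
w(\gamma(1))=w(\gamma(0))h(\gamma)\qquad\text{for almost every }\gamma
\]
(Lemma \ref{L:endpoints}).

In Section \ref{S:construction} we consider the plans for which the law of $(\gamma(0),\gamma(1))$ has bounded density with respect to $\mu\times\mu$, and call them diffuse. Going out along one curve and back along another shows that on such plans $h(\gamma)$ is a fixed function $k$ of the two endpoints (Lemma \ref{L:kernel}). We set $k=0$ on the pairs which diffuse plans do not join. The key observation is that the endpoint law remains absolutely continuous when the curves are prolonged by another plan, even if the latter is not diffuse. Hence
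\[
k(x,\gamma(1))=k(x,\gamma(0))h(\gamma)
\]
(Lemma \ref{L:transport}), that is, $k(x,\cdot)$ solves \eqref{E:main} on the whole of $X$. The sets $\{k(x,\cdot)\neq0\}$ turn out to be equal or disjoint, and they are the $\Omega_j$ (Theorem \ref{T:abstract}).

They cover $X$ provided that every set of positive measure is reached by a diffuse plan. This is checked in Section \ref{S:W12}. By measure contraction, arbitrarily short initial arcs of the geodesics between two independent points still have an absolutely continuous endpoint law. By continuity, $f$ stays away from zero on short arcs (Proposition \ref{P:reach}). The product rule along curves then gives $fw\in W^{1,2}$ (Proposition \ref{P:product}).

\section{Notation}
\label{S:notation}

The metric space $(X,d)$ is complete and separable, and $B_r(x)$ is the closed ball. Measures on $X$ are Borel and finite on balls, and $\mu$ is a probability. Functions are represented by Borel functions. We write $T_\sharp\nu$ for a push forward, $\nu\llcorner_A$ for a restriction, $\ind_A$ for an indicator function and $\mathcal H^N$ for the Hausdorff measure.

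We denote by $\Gamma$ the set of Lipschitz curves $\gamma:[0,1]\to X$ whose metric speed $|\dot\gamma|$ is positive a.e. It is a Borel subset of $C([0,1],X)$, and it contains the constant speed parametrization of every nonconstant Lipschitz curve; constant curves play no role. Evaluation, reversal and restriction to $[s,t]$, $s<t$, are
\[
e(t)\gamma=\gamma(t),\qquad (R\gamma)(\tau)=\gamma(1-\tau),\qquad (R_{s,t}\gamma)(\tau)=\gamma((1-\tau)s+\tau t).
\]
If $\eta(1)=\gamma(0)$, the curve $\eta*\gamma$ runs through $\eta$ on $[0,1/2]$ and through $\gamma$ on $[1/2,1]$. Geodesics are minimizing and have constant speed on $[0,1]$. The space is non-branching if two geodesics which agree on an initial (equivalently, final) interval of positive length are equal.

\section{Setting and preliminary computations}
\label{S:setting}

The definitions are those of \cite[Section 3]{Bia}, which adapts \cite{GP}. In this section and the next, $\mu$ is an arbitrary probability on $X$.

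\subsection{Test plans}

\begin{definition}
Let $\nu$ be a measure on $X$. A finite Borel measure $\pi$ on $\Gamma$ is a \emph{$\nu$-test plan}, with compressibility constant $C$, if
\begin{equation}
\label{E:plan}
\int_0^1e(t)_\sharp\big(|\dot\gamma|(t)\,\pi\big)\,dt\le C\nu .
\end{equation}
It is \emph{regular} if in addition $e(t)_\sharp\pi\le C'\nu$ for some $C'$ and all $t\in[0,1]$. When $\nu$ is not mentioned, $\nu=\mu$.
\end{definition}

We do not normalize the mass of $\pi$. The left side of \eqref{E:plan} does not depend on the parametrization of the curves. Both classes are preserved by $R_\sharp$ and $(R_{s,t})_\sharp$, by multiplication by bounded nonnegative densities, and by sums $\sum_nc_n\pi_n$ with small enough weights $c_n>0$. We will also use the following fact.
\begin{itemize}
\item[(G)] If a measure $\xi$ on $\{(\eta,\gamma)\in\Gamma^2:\eta(1)=\gamma(0)\}$ has regular marginals, then its image under $(\eta,\gamma)\mapsto\eta*\gamma$ is regular.
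\end{itemize}
Indeed the left sides of \eqref{E:plan} add up, and each time marginal of the image is a time marginal of one of the two plans.

\subsection{Sobolev functions and the cotangent bundle}

For a Borel function $F_\gamma(t)$ on $[0,1]\times\Gamma$ and a function $g\ge0$ on $X$, write $F\preceq_\nu g$ if
\[
\int_0^1e(t)_\sharp\big(|F_\gamma(t)|\,\pi\big)\,dt\le Cg\nu
\]
whenever $\pi$ and $C$ satisfy \eqref{E:plan}. This is the integrated form of $|F_\gamma|\le g(\gamma)|\dot\gamma|$. Such bounds can be added, and multiplied by Borel functions of $\gamma(t)$.

A function $u$ belongs to $S^p(\nu)$, $p=1,2$, if for every $\nu$-test plan $\pi$ and $\pi$-a.e.\ $\gamma$ the function $u\circ\gamma$ has an absolutely continuous representative $u_\gamma$, and $u_\gamma'\preceq_\nu g$ for some $g\in L^p(\nu)$. As in \cite{GP} and \cite[Theorem 6.6]{Bia}, $u_\gamma$ and $u\circ\gamma$ may differ on a null set of times. The a.e.\ least $g$ is $|Du|$. For the ambient measure $m$ we put $W^{1,2}(X)=S^2(m)\cap L^2(m)$.

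\begin{lemma}
\label{L:times}
Let $u\in S^p(\nu)\cap L^2(\nu)$ and let $\pi$ be a regular $\nu$-test plan. For every $t\in[0,1]$ we have $u_\gamma(t)=u(\gamma(t))$ for $\pi$-a.e.\ $\gamma$.
\end{lemma}

\begin{proof}
By Fubini's theorem this holds for a.e.\ $t$. The map $t\mapsto u\circ e(t)\in L^2(\pi)$ is continuous: this is clear for bounded continuous functions, and approximating $u$ by these in $L^2(\nu)$ gives an approximation uniform in $t$, since $\pi$ is regular. As $u_\gamma$ is continuous too, the identity extends to every $t$.
\end{proof}

A \emph{simple} field is a finite sum $v=\sum_j\ind_{A_j}Du_j$, where the $A_j$ form a Borel partition of $X$ and the $u_j\in S^1(\mu)$ are real. Its pointwise norm is $|v|=\sum_j\ind_{A_j}|Du_j|$. The $L^\infty(\mu)$-module $L^1(T^*X)$ is the completion of the simple fields for $\|v\|=\int|v|\,d\mu$, after fields at distance zero are identified. An element $v$ lies in $L^2(T^*X)$ if $|v|\in L^2(\mu)$. Complex functions are differentiated componentwise.

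For a simple field set
\[
\Lambda_\gamma(t,v)=\sum_j\ind_{A_j}(\gamma(t))\,\frac{d}{dt}u_j(\gamma(t)),
\]
with approximate derivatives, taken to be $0$ where they do not exist. Then
\begin{equation}
\label{E:Lambda}
\Lambda(\cdot,v)\preceq_\mu|v|.
\end{equation}
For a general $v$ fix simple fields $v_n$ with $\sum_n\|v_n-v\|<\infty$, and let $\Lambda_\gamma(t,v)=\lim_n\Lambda_\gamma(t,v_n)$, or $0$ where there is no finite limit. By \eqref{E:Lambda} for $v_{n+1}-v_n$, the convergence holds a.e.\ and in $L^1(dt\times\pi)$ for every test plan $\pi$. So, up to sets which are null for all test plans, $\Lambda$ does not depend on the choices made, is $L^\infty(\mu)$-linear in $v$, and satisfies \eqref{E:Lambda}. Since its definition is local in $t$, it transforms like a derivative under restriction, reversal and concatenation.

\begin{lemma}
\label{L:injective}
If $\Lambda(\cdot,v)=0$ a.e.\ for every test plan, then $v=0$.
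\end{lemma}

\begin{proof}
Let $\tilde v=\sum_j\ind_{A_j}Du_j$ be simple. Then $\Lambda(\cdot,\tilde v)=\Lambda(\cdot,\tilde v-v)\preceq_\mu|\tilde v-v|$, so that
\[
(u_j)_\gamma'\preceq_\mu\ind_{A_j}|\tilde v-v|+\ind_{X\setminus A_j}|Du_j|.
\]
The minimality of $|Du_j|$ gives $|\tilde v|\le|\tilde v-v|$. Now let $\tilde v\to v$.
\end{proof}

\subsection{The integer circuitation condition}

Fix $v\in L^1(T^*X)$ and write $\Lambda_\gamma(t)=\Lambda_\gamma(t,v)$. The Borel function
\[
h(\gamma)=\exp\Big(i\int_0^1\Lambda_\gamma(t)\,dt\Big)
\]
is defined a.e.\ for every test plan, and
\begin{equation}
\label{E:mult}
h(\eta*\gamma)=h(\eta)h(\gamma),\qquad h(R\gamma)=h(\gamma)^{-1}.
\end{equation}

\begin{assumption}[Integer circuitation]
\label{A:circ}
For every test plan $\pi$ concentrated on closed curves, $h=1$ holds $\pi$-a.e.
\end{assumption}

Let $\mathcal S$ be the space of bounded complex functions $u\in S^1(\mu)$ such that $Du=iuv$. It is important that these functions are allowed to vanish.

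\begin{lemma}
\label{L:endpoints}
A function $u\in L^\infty(\mu,\C)$ belongs to $\mathcal S$ if and only if, for every regular test plan $\pi$,
\begin{equation}
\label{E:endpoints}
u(\gamma(1))=u(\gamma(0))h(\gamma)\qquad\text{for $\pi$-a.e.\ }\gamma.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{E:Lambda} and Lemma \ref{L:injective}, $u\in\mathcal S$ exactly when, for every test plan and a.e.\ $\gamma$, the representative $u_\gamma$ exists and
\begin{equation}
\label{E:ode}
u_\gamma'=iu_\gamma\Lambda_\gamma.
\end{equation}
Integrating \eqref{E:ode} and using Lemma \ref{L:times} we get \eqref{E:endpoints}.

Conversely, let $\pi$ be any test plan. After reparametrizing and splitting $\pi$ into countably many parts, we may suppose that each curve has constant speed at least $\ell>0$. Then $\int_0^1e(t)_\sharp\pi\,dt\le(C/\ell)\mu$, so for every $a\in(0,1)$ the plan
\[
\int_0^{1-a}(R_{s,s+a})_\sharp\pi\,ds
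\]
is regular. Apply \eqref{E:endpoints} to these plans. By Fubini's theorem, for $\pi$-a.e.\ $\gamma$ the function $t\mapsto u(\gamma(t))\exp(-i\int_0^t\Lambda_\gamma)$ takes the same value at $s$ and $s+a$ for a.e.\ $(s,a)$. It is therefore a.e.\ constant, so $u_\gamma$ exists and solves \eqref{E:ode}.
\end{proof}

\begin{remark}
\label{R:necessary}
If some $w\in\mathcal S$ has modulus one, then Assumption \ref{A:circ} holds. Indeed $\gamma\mapsto\gamma*\gamma$ sends a test plan on closed curves to a test plan, and the continuity of $w_{\gamma*\gamma}$ at $1/2$ gives $w_\gamma(0)=w_\gamma(1)=w_\gamma(0)h(\gamma)$.
\end{remark}

\section{Construction of the kernel and of the function $w$}
\label{S:construction}

Assumption \ref{A:circ} is in force throughout this section.

\begin{definition}
A regular test plan $\pi$ is \emph{diffuse} if $(e(0),e(1))_\sharp\pi=\theta_\pi\,\mu\times\mu$ for a bounded function $\theta_\pi$.
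\end{definition}

\begin{lemma}
\label{L:maximal}
There is a diffuse plan $\bar\pi$, with density $\bar\theta=\theta_{\bar\pi}\le1$, such that every diffuse plan $\pi$ satisfies $\theta_\pi=0$ a.e.\ on $\{\bar\theta=0\}$.
\end{lemma}

\begin{proof}
Take diffuse plans $\pi_n$ along which $(\mu\times\mu)(\{\theta_\pi>0\})$ tends to its supremum, and let $\bar\pi=\sum_nc_n\pi_n$ with small $c_n>0$. Then $\bar\pi$ attains the supremum, and $\bar\pi+\pi$ cannot exceed it.
\end{proof}

Disintegrate $\bar\pi$ with respect to the endpoints:
\[
\bar\pi=\iint\bar\pi_{x,y}\,\mu(dx)\mu(dy),
\]
where $\bar\pi_{x,y}$ has mass $\bar\theta(x,y)\le 1$ and is concentrated on curves from $x$ to $y$. Define
\[
k(x,y)=\frac1{\bar\theta(x,y)}\int h\,d\bar\pi_{x,y}\quad\text{if }\bar\theta(x,y)>0,\qquad k(x,y)=0\quad\text{otherwise}.
\]

\begin{lemma}
\label{L:kernel}
If $\pi$ is diffuse, then $h(\gamma)=k(\gamma(0),\gamma(1))$ for $\pi$-a.e.\ $\gamma$. In particular $|k|=\ind_{\{\bar\theta>0\}}$ holds $\mu\times\mu$-a.e.
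\end{lemma}

\begin{proof}
The measure
\[
\xi=\int\bar\pi_{\gamma(0),\gamma(1)}\times\delta_\gamma\,\pi(d\gamma)
\]
is concentrated on pairs $(\eta,\gamma)$ with the same endpoints. Its marginals are at most $\|\theta_\pi\|_\infty\bar\pi$ and $\pi$. By (G) the loops $\eta*R\gamma$ form a test plan, so Assumption \ref{A:circ} and \eqref{E:mult} give $h(\gamma)=h(\eta)$ for $\xi$-a.e.\ $(\eta,\gamma)$. By Lemma \ref{L:maximal} we have $\bar\theta(\gamma(0),\gamma(1))>0$ for $\pi$-a.e.\ $\gamma$, and averaging in $\eta$ proves the first claim. For the second, take $\pi=\bar\pi$.
\end{proof}

The next lemma concerns all regular plans, diffuse or not.

\begin{lemma}
\label{L:transport}
If $\pi$ is a regular test plan, then
\begin{equation}
\label{E:transport}
k(x,\gamma(1))=k(x,\gamma(0))h(\gamma)\qquad\text{for $\mu\times\pi$-a.e.\ }(x,\gamma).
\end{equation}
\end{lemma}

\begin{proof}
Let $e(t)_\sharp\pi\le C\mu$. The measure
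\[
\xi=\iint\bar\pi_{x,\gamma(0)}\times\delta_\gamma\,\mu(dx)\pi(d\gamma)
\]
is concentrated on pairs $(\eta,\gamma)$ with $\eta(1)=\gamma(0)$, and its marginals are at most $C\bar\pi$ and $\pi$. Under $\xi$ the law of $(\eta(0),\gamma)$ is $\bar\theta(x,\gamma(0))\,\mu\times\pi$, so the law of $(\eta(0),\gamma(1))$ is at most $C\mu\times\mu$. Together with (G), this shows that the curves $\eta*\gamma$ form a diffuse plan. Lemma \ref{L:kernel}, applied to this plan and to $\bar\pi$, yields $\xi$-a.e.
\[
k(\eta(0),\gamma(1))=h(\eta)h(\gamma)=k(\eta(0),\gamma(0))h(\gamma).
\]
This is \eqref{E:transport} on the set where $\bar\theta(x,\gamma(0))>0$. Replacing $\pi$ by $R_\sharp\pi$ gives it on the set where $\bar\theta(x,\gamma(1))>0$. Elsewhere both sides vanish.
\end{proof}

So far $k$ could be identically zero. The only property of the space that we need is the following.

\begin{assumption}
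\label{A:reach}
For every Borel set $A$ with $\mu(A)>0$ there is a diffuse plan $\pi$ with $\pi(\{\gamma(1)\in A\})>0$.
\end{assumption}

\begin{theorem}
\label{T:abstract}
Under Assumptions \ref{A:circ} and \ref{A:reach} there are $w\in\mathcal S$ with $|w|=1$ and an at most countable Borel partition $\{\Omega_j\}_j$ of $X$, with $\mu(\Omega_j)>0$, such that
\[
\mathcal S=\Big\{\sum_jc_j\ind_{\Omega_j}w:\ c_j\in\C,\ \sup_j|c_j|<\infty\Big\}.
\]
\end{theorem}

\begin{proof}
Put $k_x=k(x,\cdot)$ and $\Omega(x)=\{y:\bar\theta(x,y)>0\}$. Sets and functions on $X$ are identified if they agree $\mu$-a.e.

{\it Step 1: almost every $k_x$ is a solution.}
For a regular plan $\pi$, the functions $u\in L^2(\mu)$ satisfying \eqref{E:endpoints} form a closed subspace $V_\pi$. By Lemma \ref{L:endpoints}, $\mathcal S$ consists of the bounded elements of $V=\bigcap_\pi V_\pi$. Since $L^2(\mu)$ is separable, countably many of the open sets $L^2(\mu)\setminus V_\pi$ cover $L^2(\mu)\setminus V$. Thus $V=\bigcap_nV_{\pi_n}$ for some sequence $\pi_n$. Lemma \ref{L:transport} and Fubini's theorem now give $k_x\in\mathcal S$ for a.e.\ $x$.

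{\it Step 2: on $\Omega(x)$ every solution is a multiple of $k_x$.}
Let $u\in\mathcal S$. From \eqref{E:endpoints} for $\bar\pi$ and Lemma \ref{L:kernel} we obtain $\ind_{\Omega(x)}u=u(x)k_x$ for a.e.\ $x$. Apply this to a countable $L^2$-dense subset of $\mathcal S$, and note that $\C k_x$ is closed in $L^2(\mu)$. We find a set $G$ of full measure such that for all $x\in G$
\begin{equation}
\label{E:good}
k_x\in\mathcal S,\qquad|k_x|=\ind_{\Omega(x)},\qquad\ind_{\Omega(x)}u\in\C k_x\ \text{ for every }u\in\mathcal S.
\end{equation}

{\it Step 3: conclusion.}
Let $x,x'\in G$. By \eqref{E:good} with $u=k_{x'}$, the function $\ind_{\Omega(x')}$ is constant on $\Omega(x)$, and the same holds with $x,x'$ exchanged. Hence $\Omega(x)$ and $\Omega(x')$ are equal or disjoint. So there are at most countably many distinct ones of positive measure, say $\Omega_j=\Omega(x_j)$ with $x_j\in G$. If $A=X\setminus\bigcup_j\Omega_j$, then $\bar\theta=0$ a.e.\ on $X\times A$. By Lemma \ref{L:maximal} the same is true of every $\theta_\pi$, and Assumption \ref{A:reach} forces $\mu(A)=0$.

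For every bounded sequence $c_j$ the series $\sum_jc_jk_{x_j}$ converges in $L^2(\mu)$ to a bounded element of $V$, that is, to an element of $\mathcal S$. By \eqref{E:good} every element of $\mathcal S$ has this form. It remains to set $w=\sum_jk_{x_j}$.
\end{proof}

\section{The $W^{1,2}$-case on $MCP(K,N)$ spaces}
\label{S:W12}

We now work under the hypotheses of Theorem \ref{T:main}. We normalize $\|f\|_2=1$, so that $\mu=f^2m$, and leave aside the trivial case where $X$ is a point.

Recall the definition of $MCP(K,N)$ \cite[Definition 2.1]{Oht}. The space $X$ is a length space whose balls have finite positive measure. Let $x\in X$ and $0<m(A)<\infty$, with $d(x,\cdot)<\pi\sqrt{(N-1)/K}$ on $A$ if $K>0$. Then there is a measure $\Pi_x$ on the geodesics starting at $x$ such that $e(1)_\sharp\Pi_x=m\llcorner_A$ and, for all $t\in[0,1]$,
\[
e(t)_\sharp\big(\beta_t(d(x,\gamma(1)))\,\Pi_x\big)\le m,\qquad
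\beta_t(\ell)=t\bigg(\frac{s_K(t\ell/\sqrt{N-1})}{s_K(\ell/\sqrt{N-1})}\bigg)^{N-1}.
\]
Here $s_K''+Ks_K=0$, $s_K(0)=0$, $s_K'(0)=1$; if $N=1$, then $K\le0$ and $\beta_t=t$. For $K\ge0$ we have $\beta_t\ge t^N$, and for $K<0$ we can use $\sinh(ta)\ge te^{-(1-t)a}\sinh a$. Hence there is $r>0$ such that, whenever $A\subset B_r(x)$,
\begin{equation}
\label{E:mcp}
e(0)_\sharp\Pi_x=m(A)\delta_x,\qquad e(1)_\sharp\Pi_x=m\llcorner_A,\qquad e(t)_\sharp\Pi_x\le2^{1-t}t^{-N}m\quad(0<t\le1).
\end{equation}
In particular $m$ has no atoms: if $A$ were an atom, \eqref{E:mcp} would give positive measure to uncountably many spheres around a nearby point $x$.

We quote two classical facts.
\begin{itemize}
\item An analytic subset of a product of two Polish spaces admits a universally measurable selection over its projection (Jankov--von Neumann, \cite[Theorems 18.1 and 21.10]{Kec}).
\item If $\mathcal H^N$ is finite on balls, then $\limsup_{s\to0}s^{-N}\mathcal H^N(B_s(x))<\infty$ for $\mathcal H^N$-a.e.\ $x$ \cite[2.10.19(5)]{Fed}.
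\end{itemize}

\begin{lemma}
\label{L:geodesic}
If $m(A)>0$, there is a nonzero regular $m$-test plan $\Pi$, concentrated on curves starting in $A$, such that
\begin{equation}
\label{E:joint}
(e(0),e(t))_\sharp\Pi\le2t^{-N}m\times m\qquad(0<t\le1).
\end{equation}
\end{lemma}

\begin{proof}
Shrinking $A$, we may suppose that it is compact with diameter at most $r$. If $m=\mathcal H^N$, we may also suppose that $m(B_s(x))\le Cs^N$ for all $x\in A$ and $s\le2r$. The conditions \eqref{E:mcp} on the pair $(x,\Pi_x)$ are closed for narrow convergence, so $\Pi_x$ can be chosen measurably in $x\in A$. Set
\[
\Pi=\int_A\Pi_x\,m(dx).
\]
Then \eqref{E:joint} holds, and the endpoints have law $(m\times m)\llcorner_{A\times A}$. As $m$ has no atoms, $\Pi$-a.e.\ geodesic is nonconstant. The speeds are at most $r$ and $e(0)_\sharp\Pi\le m(A)m$, so it remains to bound the density of $e(t)_\sharp\Pi$ uniformly for $t>0$.

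{\it Case 1: $m=\mathcal H^N$.}
Since $e(t)_\sharp\Pi_x$ is concentrated on $B_{tr}(x)$, the density of $e(t)_\sharp\Pi$ at $z$ is at most $2t^{-N}m(A\cap B_{tr}(z))$. The set $A\cap B_{tr}(z)$ is empty or lies in a ball of radius $2tr$ centered in $A$. So the density is at most $2C(2r)^N$.

{\it Case 2: $X$ is non-branching.}
Fix $x$, and let $I$ be the analytic set of points of $B_r(x)$ of the form $\gamma(t)$, with $0<t<1$ and $\gamma$ a geodesic starting at $x$. Applying \eqref{E:mcp} to the set $B_r(x)$ gives $m(B_r(x))\le2^{1-t}t^{-N}m(I)$. Letting $t\to1$, we see that $I$ has full measure in $B_r(x)$. A point $\gamma(t)\in I$ is joined to $x$ by only one geodesic, since two different ones, both continued along $\gamma$, would branch. Thus a.e.\ pair in $A\times A$ is joined by a unique geodesic. Hence $\Pi$ is determined by its endpoint law, which is symmetric, and so $R_\sharp\Pi=\Pi$. It is therefore enough to consider $t\ge1/2$, where \eqref{E:mcp} gives $e(t)_\sharp\Pi\le2^{N+1}m(A)m$.
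\end{proof}

\begin{proposition}
\label{P:reach}
The measure $\mu=f^2m$ satisfies Assumption \ref{A:reach}.
\end{proposition}

\begin{proof}
Let $\mu(A)>0$. We may suppose that $f\ne0$ on $A$. Take $\Pi$ from Lemma \ref{L:geodesic}. By Lemma \ref{L:times}, $f_\gamma(0)=f(\gamma(0))\ne0$ for $\Pi$-a.e.\ $\gamma$. Since $f_\gamma$ is continuous, for some $\delta\in(0,1)$ the set
\[
E=\big\{\gamma:\ |f_\gamma|\ge\delta\text{ on }[0,\delta]\big\}
\]
has positive $\Pi$-measure. Then $\pi=(R_{0,\delta})_\sharp(\Pi\llcorner_E)$ is a nonzero regular $m$-test plan starting in $A$, and its endpoint law is at most $2\delta^{-N}m\times m$ by \eqref{E:joint}. By Lemma \ref{L:times} again, each $e(t)_\sharp\pi$ is concentrated on $\{|f|\ge\delta\}$, where $m\le\delta^{-2}\mu$. So $\pi$ is diffuse for $\mu$, and $R_\sharp\pi$ is the required plan.
\end{proof}

\begin{proposition}
\label{P:product}
If $w\in\mathcal S$ and $|w|=1$, then $fw\in W^{1,2}(X,\C)$.
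\end{proposition}

\begin{proof}
Let $\pi$ be an $m$-test plan with compressibility constant $C$, and put $U_\gamma=\{t:f_\gamma(t)\ne0\}$.

{\it Step 1: away from the zeros of $f$.}
For $n\in\Z$ and $j\in\N$, cut $[0,1]$ into $j$ equal closed intervals, and keep the pieces of each curve along which $2^{n-1}<|f_\gamma|<2^{n+1}$. Summing over the $j$ intervals, we obtain from $\pi$ a $\mu$-test plan with compressibility constant $4^{1-n}C$. Each $t\in U_\gamma$ has a neighborhood in $[0,1]$ which is kept for some $n,j$. Hence, by \eqref{E:ode}, for $\pi$-a.e.\ $\gamma$ the function $w\circ\gamma$ has a locally absolutely continuous representative $w_\gamma$ on $U_\gamma$, with $|w_\gamma|=1$ and $w_\gamma'=iw_\gamma\Lambda_\gamma$.

Next apply \eqref{E:Lambda} to these plans and let $j\to\infty$. By Fatou's lemma,
\[
\int_0^1e(t)_\sharp\big(|\Lambda_\gamma(t)|\,\pi\big)\,dt\le4^{1-n}C|v|\mu\le16\,C|v|m\qquad\text{on }\{2^{n-1}<|f|<2^{n+1}\}.
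\]
These sets cover $\{f\ne0\}$ and $\pi$ is arbitrary, so
\[
F_\gamma:=|f_\gamma'|+|f_\gamma\Lambda_\gamma|\ \preceq_m\ g:=|Df|+16|f||v|.
\]
We have $g\in L^2(m)$ because $|v|\in L^2(\mu)$. In particular $g$ is integrable on balls, and $F_\gamma\in L^1(0,1)$ for $\pi$-a.e.\ $\gamma$.

{\it Step 2: across the zeros of $f$.}
Define $\psi_\gamma=f_\gamma w_\gamma$ on $U_\gamma$ and $\psi_\gamma=0$ elsewhere. This function equals $(fw)\circ\gamma$ a.e., and it is continuous because $|\psi_\gamma|=|f_\gamma|$. The product rule gives
\[
|\psi_\gamma(t)-\psi_\gamma(s)|\le\int_s^tF_\gamma(\tau)\,d\tau
\]
whenever $(s,t)\subset U_\gamma$. For any other interval, split it at the first and the last zero of $f_\gamma$ in $[s,t]$; since $\psi_\gamma$ vanishes at both, the same inequality follows. Thus $\psi_\gamma$ is absolutely continuous and $|\psi_\gamma'|\le F_\gamma$. Hence $fw\in S^2(m)$, and clearly $fw\in L^2(m)$.
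\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Proposition \ref{P:reach}, Theorem \ref{T:abstract} applies. It gives $w$, the sets $\Omega_j$ and the description of all solutions. We intersect the $\Omega_j$ with $\{|f|>0\}$, a set of full $\mu$-measure on which $m$ and $\mu$ have the same null sets. Finally, $fw\in W^{1,2}(X,\C)$ by Proposition \ref{P:product}.
\end{proof}

\end{document}
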